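\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\rt}{\tilde\rho}
\newcommand{\ct}{\tilde\chi}
\newcommand{\PT}{\mathcal P}

\begin{document}

\begin{center}
{\bf\large Anomaly Poles and the Gravitational Coupling of QCD\\ for Any Number of Like-Helicity Gluons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-loop vertex of the QCD energy momentum tensor with two gluons has massless poles in its trace and in its trace-free part. Both belong to gluons of equal helicity. We compute the vertex in closed form for any number $n$ of like-helicity gluons, with an arbitrary off-shell graviton and massless quarks in any representation. The result is rational and is the sum of two conserved tensors. The first is predicted by Riegert's anomaly action. The second is trace-free and has the same kinematic form for quark and gluon loops. For $n\ge3$ neither has a pole at zero graviton virtuality, and the anomaly term vanishes there. Putting the graviton on shell gives the one-loop amplitudes of order $\kappa g^n$ for one graviton of either helicity and $n$ positive-helicity gluons. The known two-gluon form factors and three-gluon on-shell amplitudes are recovered as special cases.
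\end{abstract}

\section{Introduction}

A gauge theory couples to a weak gravitational field through its energy momentum tensor. Because of the trace anomaly, this coupling contains a nonlocal term, which Riegert's action \cite{Riegert} predicts in the form $R\,\square^{-1}F^2$. Giannotti and Mottola identified the corresponding anomaly pole in the $TJJ$ vertex of QED \cite{GM}. Armillis, Corian\`o and Delle Rose then computed the on-shell vertex of QCD at one loop \cite{ACD}. They found the anomaly pole, with residue fixed by the $\beta$ function. They also found a pole in the trace-free part, proportional to $n_f-C_A$, about which the anomaly says nothing. They pointed to the vertices with three and four gluons as the ones that complete the non-abelian structure, but did not compute them.

Most later work has kept the number of external lines small. The two-gluon vertex has been analysed off shell and shown to satisfy a sum rule \cite{offshell}, and the anomaly action has been tested against the abelian $TTJJ$ correlator \cite{TTJJ}. For a massive spin-2 particle, QCD corrections are known to three loops with two partons and to two loops with three \cite{spin2}. The rational one-loop amplitudes of an on-shell graviton and three gluons were obtained by Nandan, Plefka and Travaglini \cite{NPT}.

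At arbitrary multiplicity, like-helicity one-loop results exist for gluon amplitudes and vector currents \cite{BCDK,Mahlon} and for the scalar operator $F^2$ \cite{BDD}. The result closest to ours is due to Bittleston, Costello and Zeng \cite{BCZ}. It concerns one component of the energy momentum tensor, integrated along a null ray, and it relies on a gauge group and matter content chosen to cancel an anomaly on twistor space. To our knowledge the full tensor, at general momentum and in QCD, has not been given for arbitrary $n$.

In this work we compute that tensor for $n$ gluons of positive helicity, the sector that contains both poles of \cite{ACD}. The result is Eq.~(\ref{main}), with the definitions (\ref{K}), (\ref{I}) and (\ref{L}). It includes all one-particle reducible diagrams, and it shows that in this sector the two poles occur only for $n=2$.

We use three known tools: the self-dual field that generates like-helicity trees \cite{BG,perturbiner}, the relation between determinants of different spin in such a field \cite{det}, and Mahlon's formula for a line with two off-shell ends \cite{Mahlon}. The step that makes the calculation short is to evaluate the regular part of the scalar propagator at null separation. It becomes an integral over a plane polygon whose sides are the projected gluon momenta. The whole trace-free vertex follows from the area and the first two moments of that polygon.

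\section{The anomaly action in a like-helicity background}

We use the metric $\eta=(+,-,-,-)$ and write $A_\mu=gA^a_\mu T^a$ and $F_{\mu\nu}=gF^a_{\mu\nu}T^a$. There are $n_f$ massless Dirac fermions in a representation $R$, and the label $A$ on a trace denotes the adjoint representation. The quantity of interest is
\begin{equation}
\Gamma_n^{\mu\nu}=\langle 1^+\dots n^+|T^{\mu\nu}(0)|0\rangle ,\qquad k=\sum_i p_i,\qquad s=k^2 ,
\end{equation}
at one loop, that is at order $g^n$. Momenta are generic unless stated otherwise.

Between on-shell states the trace obeys the operator identity \cite{CDJ}
\begin{equation}
T^\mu_{\ \mu}=\frac{\beta(g)}{2g}F^a_{\mu\nu}F^{a\,\mu\nu}
=\frac1{96\pi^2}\,(4n_f\tr_R-11\,\tr_A)\,F_{\mu\nu}F^{\mu\nu},
\label{anom}
\end{equation}
where the second form uses the one-loop $\beta$ function. Riegert's action, expanded around flat space, gives \cite{GM,ACD}
\begin{equation}
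T^{\mu\nu}_{anom}=\tfrac13\,(\eta^{\mu\nu}\square-\partial^\mu\partial^\nu)\,\square^{-1}T^\lambda_{\ \lambda}.
\label{riegert}
\end{equation}

\subsection{The self-dual field}

Our spinor conventions are $s_{ij}=2p_i\cdot p_j=\ab{ij}[ji]$ and $\ab{a|p_ip_j|b}=\ab{ai}[ij]\ab{jb}$. The null vector $\frac12\langle a|\gamma^\mu|\tilde b]$ is written $(a\tilde b)$, and the polarization vectors are $\sqrt2\,(r\tilde\imath)/\ab{ri}$. We set $\pi=-i\partial$ and $\Pi=\pi-A$. A vector used as a subscript denotes contraction with that vector.

Let $E_i=\sqrt2\,g\,T^{a_i}e^{ip_i\cdot x}$, with the rule that a product containing the same gluon twice is dropped. For a word $w=(1\dots m)$ of distinct labels define $E_w=E_1\cdots E_m$, $P_w=p_1+\dots+p_m$ and
\begin{equation}
C_w(a,b)=\frac1{\ab{a1}\ab{12}\cdots\ab{mb}},\qquad C_w(r)=C_w(r,r).
\end{equation}
Sums over words run over all nonempty words. The like-helicity trees are generated by \cite{BG,perturbiner}
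\begin{equation}
A^\mu=\frac12\sum_w C_w(r)\,\ab{r|\gamma^\mu P_w|r}\,E_w .
\label{A}
\end{equation}
We call this the gauge $r$. In it $A_{(r\ct)}=0$ for every $\ct$.

The series $U(a,b)=1+\ab{ab}\sum_wC_w(a,b)E_w$ satisfies
\begin{equation}
U(a,b)U(b,c)=U(a,c),\qquad \Pi_{(\zeta\ct)}=U(r,\zeta)\,\pi_{(\zeta\ct)}\,U(\zeta,r),
\label{lax}
\end{equation}
as we recall in Appendix A. Thus $U(\zeta,r)$ is the transformation from the gauge $r$ to the gauge $\zeta$. It also follows that $[\Pi_{(\zeta\rt)},\Pi_{(\zeta\ct)}]=0$, which is the self-duality equation. Together with the Schouten identity, this gives
\begin{equation}
\Pi_{(\zeta\rt)}\Pi_{(\zeta'\ct)}-\Pi_{(\zeta\ct)}\Pi_{(\zeta'\rt)}=-\tfrac14\ab{\zeta\zeta'}[\rt\ct]\,\Pi^2 .
\label{box}
\end{equation}
The remaining half of the curvature is
\begin{equation}
[\Pi_{(\zeta\rt)},\Pi_{(\zeta'\rt)}]=\ab{\zeta'\zeta}\,\Psi,\qquad
\Psi=\frac14\sum_wC_w(r)\,\langle r|P_w|\rt]^2\,E_w ,
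\label{Psi}
\end{equation}
as one sees by taking $\zeta'=r$.

We will also use the fields $\varphi_i=U(r,i)E_iU(i,r)$, which transform covariantly when $r$ is changed. By (\ref{lax}),
\begin{equation}
\varphi_{i_1}\cdots\varphi_{i_q}=\ab{ri_1}\ab{i_1i_2}\cdots\ab{i_qr}\,{\sum_w}'C_w(r)E_w ,
\label{phiprod}
\end{equation}
where the sum is over the words that contain $i_1,\dots,i_q$ in this order.

\subsection{The trace part}

Each contribution to the vertex from a representation $R$ will have the form
\begin{equation}
(\sqrt2g)^n\sum_{S_n/Z_n}\tau_R\,\PT\times(\text{coefficient}),\qquad
\tau_R=\tr_R(T^{a_1}\cdots T^{a_n}),\qquad \PT=\frac1{\ab{12}\cdots\ab{n1}},
\label{colour}
\end{equation}
summed over the cyclic orderings of the gluons. From now on we quote only the coefficient, with labels taken modulo $n$. Cutting the cycle after gluon $m$ produces the factor
\begin{equation}
e_m(\rho)=\frac{\ab{m,m+1}}{\ab{m\rho}\ab{\rho,m+1}}=f_{m+1}-f_m,\qquad f_m=\frac{\ab{\zeta m}}{\ab{\zeta\rho}\ab{\rho m}},
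\label{eik}
\end{equation}
where $\zeta$ is arbitrary. We abbreviate $\omega(P,Q)=\ab{\rho|PQ|\rho}$, which is antisymmetric in $P$ and $Q$.

In the gauge $\rho$, Eq.~(\ref{Psi}) implies $F_{\mu\nu}F^{\mu\nu}=-\frac12\sum_{u,v}C_uC_v\,\omega(P_u,P_v)^2E_uE_v$, with the constant fixed by two plane waves. Put $\psi_m=\omega(p_1+\dots+p_m,k)$. Since $\sum_me_m=0$, the coefficient of $\tr F^2$ is
\begin{equation}
-\frac12\sum_{m,m'}e_me_{m'}(\psi_m-\psi_{m'})^2=\Big(\sum_me_m\psi_m\Big)^2=\Big(\sum_if_i\,\omega(p_i,k)\Big)^2=s^2 .
\label{F2}
\end{equation}
This is the known tree form factor \cite{DGK}. With (\ref{anom}) it fixes the trace of $\Gamma_n^{\mu\nu}$.

\section{The trace-free part of the energy momentum tensor}

The trace-free part of a symmetric tensor is determined by its contractions with complex null vectors $z=(\rho\rt)$. We therefore take
\begin{equation}
g^{\mu\nu}=\eta^{\mu\nu}+h\,z^\mu z^\nu,\qquad h=e^{-ik\cdot x},
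\label{metric}
\end{equation}
and work to first order in $h$, at first in the gauge $r=\rho$.

One-loop amplitudes are generated by the background-field effective action $W$, evaluated on the perturbative solution of the classical field equations \cite{AGS}. Hence $z_\mu z_\nu\Gamma_n^{\mu\nu}$ is the $n$-gluon term of $2\,\delta W$, with the momentum conserving delta function removed. The variation $\delta$ includes the change of the metric and the change $a$ that it induces in the gauge field. There is no tree contribution, because the classical energy momentum tensor of a self-dual field is zero. For the same reason corrections to the external legs do not contribute.

\subsection{The response of the gauge field}

We look for $a$ such that $A+a$ is self-dual in the metric (\ref{metric}). It then solves the Yang--Mills equations in that metric.

A frame is given by $v\mapsto v+\frac12h(v\cdot z)z$. Take $v=(\zeta\rt)$ and $v'=(\zeta\ct)$, so that $v\cdot z=0$ and $v'\cdot z=\frac12\ab{\zeta\rho}[\rt\ct]$. Self-duality requires
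\begin{equation}
\Pi_{v'}a_v-\Pi_va_{v'}+\tfrac12h\,(v'\cdot z)\,[\Pi_v,\Pi_z]=0,
\end{equation}
where $\Pi$ acts on $a$ in the adjoint representation. Set
\begin{equation}
a^\mu=\tfrac12\ab{\rho|\gamma^\mu\pi|\rho}\,b,\qquad\text{that is}\qquad a_{(\zeta\ct)}=\ab{\rho\zeta}\,\Pi_{(\rho\ct)}b .
\label{a}
\end{equation}
By (\ref{box}) and (\ref{Psi}), the left side of the condition equals $-\frac14\ab{\rho\zeta}^2[\rt\ct]\,(\Pi^2b+h\Psi)$. The condition therefore holds for all $\zeta$ if
\begin{equation}
\Pi^2b=-h\Psi .
\label{b}
\end{equation}
No restriction on $k$ has been used.

\subsection{Quark and gluon loops as scalar loops}

Let $O_\xi$ be the kinetic operator of a complex scalar with curvature coupling $\xi$, the conformal value being $1/6$, and let $W_\xi=i\,\tr\log O_\xi$. We extend the flat-space relations of \cite{det} to first order in the metric. In dimensional regularization the backgrounds are four-dimensional, so the extra components of the loop momentum act as a common mass $\mu$.

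Write $\mathcal D$ and $\bar{\mathcal D}$ for the two chiral halves of the Dirac operator. The identity $\bar{\mathcal D}(\mathcal D\bar{\mathcal D}-\mu^2)^{-1}=(\bar{\mathcal D}\mathcal D-\mu^2)^{-1}\bar{\mathcal D}$, its conjugate and the cyclicity of the regulated trace give
\begin{equation}
\delta\,\tr\log(\mathcal D\bar{\mathcal D}-\mu^2)=\delta\,\tr\log(\bar{\mathcal D}\mathcal D-\mu^2).
\label{iso}
\end{equation}
One of the two operators, say $\mathcal D\bar{\mathcal D}$, has no Pauli term, since $A+a$ is self-dual. By the Lichnerowicz formula it equals $O_{1/4}\otimes1_2$ plus spin connection terms. These are of order $h$ and traceless in the spinor index, so they drop out of the first variation. Both sides of (\ref{iso}) thus equal $2\,\delta\,\tr\log O_{1/4}$.

In the background Feynman gauge the gluon operator acts on one spinor index of each chirality. It equals $\bar{\mathcal D}\mathcal D\otimes1_2$ plus two kinds of terms, the spin connection of the second index and the trace-free Ricci tensor. Both are of order $h$ and traceless in the second index. The variation of its trace logarithm is therefore $4\,\delta\,\tr\log O_{1/4}$. The ghosts contribute $-W_0$. Since $\delta W_\xi$ is affine in $\xi$, we obtain
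\begin{equation}
\delta W_{quark}=-2n_f\,\delta W^R_{1/4},\qquad
\delta W_{gluon}=2\,\delta W^A_{1/4}-\delta W^A_0=\delta W^A_{1/2}.
\label{spin}
\end{equation}
The remaining $D-4$ gluon components are minimally coupled scalars. Their contribution vanishes as $D\to4$, because $\delta W_\xi$ is finite, as we show next.

\subsection{Finiteness and point splitting}

For a scalar $\phi$ in the gauge $\rho$, the variation is
\begin{equation}
2\,\delta W_\xi=\int d^4x\,\Big\{h\,\big\langle2\,\partial_z\phi^\dagger\partial_z\phi-2\xi\,\partial_z^2(\phi^\dagger\phi)\big\rangle-2\,\tr\,a\cdot J\Big\},
\qquad J_\mu=\big\langle(\Pi_\mu\phi)\phi^\dagger+\phi(\Pi_\mu\phi)^\dagger\big\rangle .
\label{dW}
\end{equation}
These expectation values are infrared finite. At generic momenta the soft and collinear singularities are at most logarithmic. They occur only where the loop momentum $\ell$ next to an on-shell gluon is proportional to $p_i$, and there the scalar vertex $\epsilon_i\cdot\ell$ vanishes.

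Ultraviolet divergences, and differences between covariant renormalization prescriptions, are local covariant polynomials in the background with the dimension of the operator \cite{Collins}. For $\phi^\dagger\phi$ there is no such polynomial. For $J_\nu$ the only one is $D^\mu F_{\mu\nu}$. For a trace-free symmetric singlet of dimension four the only one is the classical energy momentum tensor. The last two vanish in a self-dual field. Hence (\ref{dW}) is finite, and we may evaluate it in four dimensions by covariant point splitting, as is done for currents in instanton backgrounds \cite{instanton}.

\section{Summing the perturbative expansion}

\subsection{The propagator at null separation}

For a word $w=(1\dots m)$, let $\ell_0,\dots,\ell_m$ be the momenta along a scalar line, with $\ell_{i-1}=\ell_i+p_i$. The coefficient of $E_w$ in $\Pi^{-2}$ is \cite{Mahlon}
\begin{equation}
G_w=C_w(r)\sum_{i=1}^m\frac{\ab{r|\ell_ip_i|r}}{\ell_{i-1}^2\,\ell_i^2}.
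\label{G}
\end{equation}
A proof in our conventions is given in Appendix B.

Since $p_i^2=0$, a Feynman parameter $u$ combines the two denominators into $(\ell^2)^2$, with $\ell=\ell_i+up_i$. The numerator is unchanged by $\ell_i\to\ell$. The Fourier transform of $i\ell^\mu/(\ell^2)^2$ is $\frac i2y^\mu G_0(y)$, where $G_0=-1/(4\pi^2y^2)$ is the free propagator. In the gauge $\rho$ we obtain
\begin{equation}
\langle\phi(x+\tfrac y2)\,\phi^\dagger(x-\tfrac y2)\rangle=G_0\,\Omega,\qquad
\Omega=1+\frac i2\sum_wC_wE_w(x)\int_{\gamma_w}\omega(y,dq)\,e^{iq\cdot y}.
\label{Omega}
\end{equation}
Here $\gamma_w$ is the path in momentum space from $-P_w/2$ to $P_w/2$ with consecutive sides $p_1,\dots,p_m$.

The function $\Omega$ is entire. The wave equation at the first point reads $y^2D^2\Omega=4\,y\cdot D\Omega$, so on the light cone $\Omega$ equals the straight Wilson line $V$. It follows that
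\begin{equation}
G_{reg}=G_0\,(\Omega-V)
\end{equation}
is entire. Its derivatives at $y=0$ are the point-split expectation values.

To evaluate $G_{reg}$ at $y=z$, put $y=z+\varepsilon v$, with $v$ null and $2z\cdot v=1$, so that $y^2=\varepsilon$. Define the linear functions $X(q)=z\cdot q$ and $Y(q)=\omega(v,q)$. By the Schouten identity,
\begin{equation}
X(p)Y(q)-X(q)Y(p)=\tfrac12\,\omega(p,q).
\label{area}
\end{equation}
We have $\omega(y,dq)=\varepsilon\,dY$ and $y\cdot A=O(\varepsilon)$. To order $\varepsilon$, the Wilson line is therefore its first-order term in $A$. That term is (\ref{Omega}) with $\gamma_w$ replaced by the chord joining its end points. Let $\Sigma_w$ be the oriented polygon in the $(X,Y)$ plane bounded by $\gamma_w$ and the reversed chord. Stokes' theorem gives
\begin{equation}
G_{reg}\big|_{y=z}=-\frac i{8\pi^2}\sum_wC_wE_w\oint_{\partial\Sigma_w}e^{iX}dY
=\frac1{8\pi^2}\sum_wC_wE_w\int_{\Sigma_w}e^{iX}\,dX\wedge dY .
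\label{polygon}
\end{equation}
By (\ref{area}), the area form does not depend on $\rt$. Rescaling $\rt$ therefore yields
\begin{equation}
(z\cdot\partial_y)^jG_{reg}\big|_{y=0}=\frac{i^j}{8\pi^2}\sum_wC_wE_wM_j(w),\qquad M_j(w)=\int_{\Sigma_w}X^j\,dX\wedge dY .
\label{moments}
\end{equation}

\subsection{The graviton attached to the loop}

The first term of (\ref{dW}) is $h$ times
\begin{equation}
\tr\big[(\tfrac12-2\xi)(z\cdot\partial_x)^2-2(z\cdot\partial_y)^2\big]G_{reg}\big|_{y=0}
=\frac1{8\pi^2}\sum_wC_w\,\tr E_w\,\big[2M_2-(\tfrac12-2\xi)(z\cdot P_w)^2M_0\big].
\label{T1}
\end{equation}
Collecting the $n$ rotations of a word, we need $N_j=\sum_me_m(\rho)\,M_j(m+1,\dots,m)$ for $j=0$ and $j=2$.

As is customary for form factors \cite{periodic}, we extend the momenta to a periodic path $Q(t)$, with $\dot Q=p_i$ for $i-1<t<i$ and $Q(t+n)=Q(t)+k$. For even $j$ define
\begin{equation}
d(t,t')=z\cdot\big(Q(t')-Q(t)-k/2\big),\qquad M(t)=\int_t^{t+n}dt'\,\frac{d(t,t')^{j+1}}{j+1}\,\dot Y(t').
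\end{equation}
Then $M(m)=M_j(m+1,\dots,m)$, because the chord contributes the integral of an odd function. On differentiating, the end points give $\frac2{j+1}(z\cdot k/2)^{j+1}\dot Y(t)$, which equals $\dot Y(t)\int dt'\,d^j\dot X(t')$. Using (\ref{area}),
\begin{equation}
\dot M(t)=-\frac12\int_t^{t+n}dt'\,d(t,t')^j\,\omega\big(\dot Q(t),\dot Q(t')\big).
\end{equation}
Summation by parts with (\ref{eik}) gives $N_j=-\sum_if_i\int_{i-1}^i\dot M\,dt$. The kernel $d^j$ is symmetric on the cycle, since $d(t',t+n)=-d(t,t')$, while $\omega$ is antisymmetric. Moreover $(f_i-f_l)\,\omega(p_i,p_l)=s_{il}$. Hence
\begin{equation}
N_j=\frac12\sum_{i<l}s_{il}\int_{-1/2}^{1/2}du\int_{-1/2}^{1/2}du'\,\big[z\cdot(\tfrac12\Delta_{il}+up_i+u'p_l)\big]^j ,
\end{equation}
where
\begin{equation}
\Delta_{il}=\sum_{i<m<l}p_m-\sum_{m<i}p_m-\sum_{m>l}p_m .
\end{equation}
All denominators containing $\rho$ have disappeared. We find $N_0=s/2$ and $N_2=K_n/24$, with
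\begin{equation}
K_n=\sum_{i<l}s_{il}\,\big[\,3(z\cdot\Delta_{il})^2+(z\cdot p_i)^2+(z\cdot p_l)^2\,\big].
\label{K}
\end{equation}
In the sense of (\ref{colour}), the coefficient of (\ref{T1}) is
\begin{equation}
\frac1{96\pi^2}\big[K_n-(3-12\xi)\,s\,(z\cdot k)^2\big].
\label{irr}
\end{equation}

\subsection{The graviton attached to a tree}

Eq.~(\ref{moments}) gives $J_z=-2i\,z\cdot\partial_yG_{reg}|_{y=0}=\frac1{4\pi^2}\sum_wC_wE_wM_1(w)$ for every $\rt$. This determines $a\cdot J$, because each Fourier mode of (\ref{a}) points along a vector of the form $(\rho\ct)$. In (\ref{dW}) the mode of $b$ that multiplies $E_w$ has momentum $-P_w$. The weight $X(q)$ in $M_1$ is therefore replaced by $-\frac12\omega(q,P_w)$.

Divide $\Sigma_w$ into triangles that share the initial point of $\gamma_w$, and measure $Q(t)$ from that point. Multiplying the area of each triangle by the value of the weight at its centroid, we get
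\begin{equation}
\int_{\Sigma_w}\omega(q,P_w)\,dX\wedge dY=\frac16\int dt\;\omega(Q,\dot Q)\,\omega(Q,P_w)
=\frac16\int_{t_1<t_2<t_3<t_4}\!\!\!d^4t\;(\omega_{13}\omega_{24}+\omega_{14}\omega_{23}),
\label{iter}
\end{equation}
where $\omega_{\alpha\beta}=\omega(\dot Q(t_\alpha),\dot Q(t_\beta))$. For the last step, write both factors $Q$ and the factor $P_w$ as integrals of $\dot Q$. The orderings in which the time belonging to $P_w$ is not the latest cancel in pairs, by the antisymmetry of $\omega$.

For a word $w=(a,a+1,\dots,b)$ we define
\begin{equation}
I_w(r)\equiv I_{ab}(r)=\sum_{a\le i\le j\le l\le m\le b}c_{ijlm}\,\Big(\ab{r|p_ip_l|\rho}\ab{\rho|p_jp_m|r}+\ab{r|p_ip_m|r}\ab{\rho|p_jp_l|\rho}\Big).
\label{I}
\end{equation}
Here $1/c_{ijlm}$ is the product of the factorials of the multiplicities of the labels, and the inequalities refer to the order in the word. The last integral in (\ref{iter}) is $I_w(\rho)$. With (\ref{b}), the second term of (\ref{dW}) becomes
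\begin{equation}
\frac1{24\pi^2}\int\tr\,bS=-\frac1{24\pi^2}\int h\,\tr\big(\Psi\,\Pi^{-2}S\big),\qquad S=\sum_wC_w(r)\,I_w(r)\,E_w .
\label{red}
\end{equation}

So far $r=\rho$, but this expression for $S$ holds in every gauge $r$. Indeed, a term of (\ref{I}) depends on $r$ only through $\ab{ri}\ab{mr}$, where $i$ and $m$ are its first and last labels. By (\ref{phiprod}), $S$ is then a polynomial in the covariant fields $\varphi_i$ with coefficients independent of $r$.

In operator form, Eq.~(\ref{G}) reads
\begin{equation}
\Pi^{-2}=\pi^{-2}+\sum_iU(r,i)\,\pi^{-2}E_i\,\frac{\langle r|\pi|i]}{\ab{ri}}\,\pi^{-2}\,U(i,r).
\end{equation}
This holds in any representation. On the matrix $S$, the factor $E_i$ acts by a commutator and $U$ acts by conjugation. The two factors $U$ simply take $\Psi$ and $S$ to the gauge $i$. Writing $\Psi_v(r)$ and $S_u(r)$ for the coefficients of $E_v$ and $E_u$ in the gauge $r$, we have
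\begin{equation}
\tr\big(\Psi\,\Pi^{-2}S\big)=\sum_{v,u}\frac{\Psi_v(r)S_u(r)}{P_u^2}\,\tr E_vE_u
+\sum_{i,v,u}\frac{\langle r|P_u|i]}{\ab{ri}}\,\frac{\Psi_v(i)S_u(i)}{P_u^2\,(P_u+p_i)^2}\,\tr\big(E_v[E_i,E_u]\big).
\end{equation}

For a fixed cyclic ordering, $u$ is an arc $(a,\dots,b)$ with momentum $P_{ab}$, and $i$ is $a-1$ or $b+1$. The coefficient of (\ref{red}) is therefore $L_n/(96\pi^2)$, where
\begin{align}
L_n={}&-\sum_{2\le|ab|\le n-1}\frac{e_{a-1}(r)\,e_b(r)\,B_{ab}(r)}{P_{ab}^2}\nonumber\\
&-\sum_{2\le|ab|\le n-2}\frac{\langle r|P_{ab}|a-1]}{\ab{r,a-1}}\;\frac{e_b(a-1)\,B_{ab}(a-1)}{P_{ab}^2\,P_{a-1,b}^2}\nonumber\\
&+\sum_{2\le|ab|\le n-2}\frac{\langle r|P_{ab}|b+1]}{\ab{r,b+1}}\;\frac{e_{a-1}(b+1)\,B_{ab}(b+1)}{P_{ab}^2\,P_{a,b+1}^2},
\label{L}\\[4pt]
B_{ab}(r)={}&\langle r|k-P_{ab}|\rt]^2\,I_{ab}(r).\nonumber
\end{align}
The sums run over all arcs of the cycle, and $|ab|$ is the number of gluons in the arc.

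The spinor $r$ is arbitrary, and one can confirm directly that it drops out. At $r=a-1$ we have $\langle r|P_{ab}|a-1]=P^2_{a-1,b}-P^2_{ab}$ and $B_{a-1,b}(r)=B_{ab}(r)$. The pole of the second line then cancels against the terms $(a,b)$ and $(a-1,b)$ of the first. The third line works in the same way. A rational function of $r$ with degree zero and no poles is constant.

\section{The $n$-gluon vertex and its pole terms}

By (\ref{spin}), (\ref{irr}) and (\ref{L}), the coefficient of $z_\mu z_\nu\Gamma_n^{\mu\nu}$ is $1/(96\pi^2)$ times $K_n+L_n+3s(z\cdot k)^2$ for the gluon loop, and $1/(96\pi^2)$ times $-2n_f(K_n+L_n)$ for the quark loops. Adding the trace from (\ref{anom}) and (\ref{F2}), we obtain for every $n\ge2$
\begin{equation}
\boxed{\;\Gamma_n^{\mu\nu}=\frac{(\sqrt2g)^n}{96\pi^2}\sum_{S_n/Z_n}
\frac{(4n_f\tau_R-11\tau_A)\,\frac s3\,(s\,\eta^{\mu\nu}-k^\mu k^\nu)+(\tau_A-2n_f\tau_R)\,Z_n^{\mu\nu}}{\ab{12}\ab{23}\cdots\ab{n1}}\;}
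\label{main}
\end{equation}
where $Z_n^{\mu\nu}$ is the symmetric trace-free tensor defined by
\begin{equation}
z_\mu z_\nu Z_n^{\mu\nu}=K_n+L_n-\tfrac23\,s\,(z\cdot k)^2 .
\label{Z}
\end{equation}
The right side of (\ref{Z}) is quadratic in $\rho$ and in $\rt$, and its coefficients are the nine components of $Z_n^{\mu\nu}$. The colour dependence is exact. The vertex with all helicities negative follows by parity.

The first term of (\ref{main}) is the matrix element of (\ref{riegert}). The second is everything that the anomaly action leaves out. It is transverse, because the full vertex and the first term are.

\subsection{The behaviour at $s=0$}

The only denominators in (\ref{main}) are angle brackets and the invariants $P_{ab}^2$ of at most $n-1$ gluons. For $n\ge3$, a generic point with $s=0$ is a generic configuration of $n+1$ massless momenta, and none of these denominators vanishes there. Therefore, \emph{for every $n\ge3$ the like-helicity vertex has no pole at $s=0$, in either its trace or its trace-free part, and the anomaly term vanishes linearly in $s$.}

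For $n=2$ the denominator $\ab{12}\ab{21}$ itself produces the poles. Let $u$ be the tensor $(p_1\cdot p_2)\,\eta^{\alpha\beta}-p_2^\alpha p_1^\beta$ of \cite{ACD}, contracted with the two polarizations. Then $\PT=-2u/s^2$. We also have $L_2=0$ and, with $x_i=z\cdot p_i$,
\begin{equation}
z_\mu z_\nu Z_2^{\mu\nu}=\tfrac s3\,(x_1^2+x_2^2-4x_1x_2).
\end{equation}
The two pole structures of \cite{ACD} are $\phi_1^{\mu\nu}=(s\eta^{\mu\nu}-k^\mu k^\nu)u$ and a trace-free tensor $\phi_2^{\mu\nu}$ with $z_\mu z_\nu\phi_2^{\mu\nu}=-4u\,(x_1^2+x_2^2-4x_1x_2)$. Their third structure is the tree vertex, which vanishes for equal helicities. For $\tr_RT^aT^b=\frac12\delta^{ab}$, Eq.~(\ref{main}) gives $\Gamma_2=\delta^{a_1a_2}(\Phi_1\phi_1+\Phi_2\phi_2)$ with
\begin{equation}
\Phi_1=-\frac{g^2}{72\pi^2s}\,(2n_f-11C_A),\qquad\Phi_2=-\frac{g^2}{288\pi^2s}\,(n_f-C_A).
\end{equation}
These are the massless form factors of \cite{ACD}.

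\subsection{The on-shell graviton}

For $n\ge3$ we can now set $s=0$ and contract with a graviton polarization $\epsilon_\mu\epsilon_\nu$. Positive helicity corresponds to $|\rt]=|k]$ and $\epsilon=\sqrt2z/\ab{\rho k}$. Negative helicity corresponds to $|\rho\rangle=|k\rangle$ and $\epsilon=\sqrt2z/[k\rt]$. In both cases $z\cdot k=0$, so only $K_n+L_n$ survives. Multiplied by the gravitational coupling $-\kappa/2$, this gives the one-loop amplitudes of order $\kappa g^n$.

For positive helicity, (\ref{b}) can be solved directly. In the gauge $m$ one sees that $\Pi_{(m\ct)}\varphi_m=0$ for all $\ct$. This implies $\Pi^2\varphi_m=0$, by (\ref{box}), and also $\Pi_k\varphi_m=\frac{\ab{km}}{\ab{\rho m}}\Pi_z\varphi_m$. Eqs.~(\ref{Psi}) and (\ref{phiprod}) give $\Psi=-\frac12\sum_m\frac{[mk]}{\ab{\rho m}}\Pi_z\varphi_m$. The solution is therefore $b=\frac h4\sum_m\frac{[mk]}{\ab{mk}}\varphi_m$. Evaluating each $\tr\,\varphi_mS$ in the gauge $m$, we find
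\begin{equation}
\epsilon^+_\mu\epsilon^+_\nu Z_n^{\mu\nu}=\frac2{\ab{\rho k}^2}\Big[K_n+\sum_{m=1}^n\frac{[mk]}{\ab{mk}}\,I_{m+1,m-1}(m)\Big].
\label{plus}
\end{equation}
All multiparticle poles have cancelled.

\subsection{The Ward identity and known limits}

For three gluons, Eqs.~(\ref{K}) and (\ref{L}) give
\begin{equation}
Z_3^{\mu\nu}=\sum_{cyc}\Big[(2s_{12}+s)\,p_3^\mu p_3^\nu+\frac{[12]\ab{23}\ab{31}}{\ab{12}}\big((1\tilde3)^\mu(2\tilde3)^\nu+(2\tilde3)^\mu(1\tilde3)^\nu\big)\Big]-\frac{2s}3k^\mu k^\nu+\frac{s^2}6\eta^{\mu\nu}.
\end{equation}
Conservation was not imposed in the derivation, so it tests the relative normalization of $K_n$, $L_n$ and the trace. In spinor form,
\begin{equation}
k_\mu Z_3^{\mu\nu}\ \longleftrightarrow\ \frac12\Big(\sum_{cyc}s_{12}\ab{12}\,|3\rangle\Big)\Big(\sum_{cyc}[12]\,[3|\Big),
\end{equation}
and the second factor vanishes by the Schouten identity.

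On shell $x_1+x_2+x_3=0$. For a positive-helicity graviton we find $K_3+L_3=2\sum_{cyc}s_{12}(x_3^2-x_1x_2)$. This vanishes, since $x_3^2-x_1x_2$ is then symmetric and $\sum_{cyc}s_{12}=0$. For a negative-helicity graviton we find $K_3+L_3=(s_{12}^2+s_{23}^2+s_{13}^2)\sum_{cyc}x_3^2/s_{12}$. Choosing $|\rt]=|3]$ gives
\begin{equation}
\epsilon^-_\mu\epsilon^-_\nu Z_3^{\mu\nu}=-\big(\ab{k2}[23]\ab{3k}\big)^2\;\frac{s_{12}^2+s_{23}^2+s_{13}^2}{2\,s_{12}s_{23}s_{13}} .
\end{equation}
Colour-ordered amplitudes are obtained on multiplying by $2i\PT/(96\pi^2)$, where the factor $2$ counts the orientations of the adjoint trace. Both results then agree with Eq.~(1.6) of \cite{NPT}, which was derived by $D$-dimensional unitarity.

For four gluons and $k\to0$ one has $I_{13}(4)=-\frac12\ab{\rho4}^2s_{12}s_{23}$. Both sides are quadratic in $\rho$, so it suffices to verify this at $\rho=1,2,4$. Eq.~(\ref{plus}) then reduces to the soft factor $\sum_m(\epsilon\cdot p_m)^2/(k\cdot p_m)$ times $s_{12}s_{23}$. With the same normalization as above, the soft factor multiplies $i\,s_{12}s_{23}\PT/(48\pi^2)$, which is the all-plus four-gluon amplitude \cite{BCDK}.

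\section{Comments}

The calculation explains why the two residues of \cite{ACD} have different coefficients. In the like-helicity sector a gluon loop acts as one complex scalar with $\xi=1/2$, and a quark loop as minus two with $\xi=1/4$. The tensor $Z_n^{\mu\nu}$ does not depend on $\xi$, so its coefficient counts bosonic minus fermionic states. The trace of a scalar loop is proportional to $7-36\xi$, which gives the numbers $-11$ and $4$ of the $\beta$ function. In $\mathcal N=1$ super Yang--Mills theory, where $R$ is the adjoint and $n_f=1/2$, the trace-free term drops out. Riegert's action then gives the entire one-loop like-helicity vertex for every $n$.

The absence of a pole for $n\ge3$ is consistent with the operator $\square^{-1}$ in (\ref{riegert}). The like-helicity matrix element of $F^2$ contains the factor $s^2$, and only for $n=2$ is that zero compensated by the collinear denominators.

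Our results concern one loop, one graviton, massless quarks and gluons of equal helicity. We make no claim about mixed helicities, or about the higher-order poles that \cite{ACD} expect in correlators with several energy momentum tensors.

\section{Conclusions}

We have determined the one-loop coupling of an off-shell graviton to any number of like-helicity gluons in massless QCD. This extends the two pole form factors of the $TJJ$ vertex to all multiplicities and gives the part of the coupling that the anomaly action does not fix. In this sector the poles at zero graviton virtuality occur only with two gluons. With more gluons the vertex has a finite on-shell limit, which yields the one-graviton amplitudes for all $n$.

\appendix

\section{Appendix. The self-dual background}

By (\ref{eik}), for any sequence of spinors,
\begin{equation}
\sum_{j=i}^{l-1}\frac{\ab{j,j+1}}{\ab{jr}\ab{r,j+1}}=\frac{\ab{il}}{\ab{ir}\ab{rl}}.
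\label{tele}
\end{equation}
Take $w=(1\dots m)$ and give the spinors $a$ and $c$ the labels $0$ and $m+1$. The coefficient of $E_w$ in $U(a,b)U(b,c)$ is
\begin{equation}
\ab{ab}\ab{bc}\,C_w(a,c)\sum_{j=0}^m\frac{\ab{j,j+1}}{\ab{jb}\ab{b,j+1}}=\ab{ac}\,C_w(a,c),
\end{equation}
which proves the first relation in (\ref{lax}).

Next, $A_{(\zeta\ct)}=\frac12\ab{r\zeta}\sum_uC_u(r)\langle r|P_u|\ct]E_u$. With the label $m+1$ for $\zeta$, the coefficient of $E_w$ in $A_{(\zeta\ct)}U(r,\zeta)$ is
\begin{equation}
\frac12\ab{r\zeta}^2C_w(r,\zeta)\sum_{i=1}^m\ab{ri}[i\ct]\sum_{j=i}^m\frac{\ab{j,j+1}}{\ab{jr}\ab{r,j+1}}
=\frac12\ab{r\zeta}\,C_w(r,\zeta)\,\langle\zeta|P_w|\ct].
\end{equation}
This is also the coefficient of $E_w$ in $\pi_{(\zeta\ct)}U(r,\zeta)$, which proves the second relation.

\section{Appendix. The scalar propagator}

For the field (\ref{A}) we have $A\cdot A=0$ and $\partial\cdot A=0$, so $\Pi^2=\pi^2-2A\cdot\pi$. The coefficients of $\Pi^{-2}$ are therefore fixed by $G_\emptyset=1/\ell_m^2$ and
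\begin{equation}
\ell_0^2\,G_{1\dots m}=\sum_{j=1}^mC_{1\dots j}(r)\,\ab{r|\ell_0\,(p_1+\dots+p_j)|r}\;G_{j+1\dots m}.
\end{equation}
Let $H_i$ be the $i$th summand of (\ref{G}). Assume (\ref{G}) for shorter words, and divide the right side by $C_w(r)$. The term $j=m$ gives $-\ab{r|\ell_0\ell_m|r}/\ell_m^2$. By (\ref{tele}), the other terms give
\begin{equation}
\sum_iH_i\sum_{l<i}\frac{\langle r|\ell_0|l]\ab{li}}{\ab{ri}}
=\sum_iH_i\Big(\ell_0^2-\frac{\ab{r|\ell_0\ell_i|i}}{\ab{ri}}\Big)
=\ell_0^2\sum_iH_i+\sum_i\frac{\ab{r|\ell_0\ell_ip_i\ell_i|r}}{\ell_{i-1}^2\ell_i^2}.
\end{equation}
Since $\ell_ip_i\ell_i=\ell_{i-1}^2\,\ell_i-\ell_i^2\,\ell_{i-1}$, the last sum telescopes to $\ab{r|\ell_0\ell_m|r}/\ell_m^2$ and cancels the term $j=m$. What remains is $\ell_0^2\sum_iH_i$, which proves (\ref{G}) by induction.

\end{document}
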